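\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\even}{(\mathrm{even})}
\newcommand{\hf}{\tfrac12}
\newcommand{\hN}{\tfrac N2}
\newcommand{\dz}[1]{\frac{d#1}{2\pi i\,#1}}

\title{\bf Boundary states and boundary height probabilities\\
for the $U_{q,p}(\widehat{sl}(N,\mathbb C))$ ABF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boundary transfer matrix of the
$U_{q,p}(\widehat{sl}(N,\mathbb C))$ ABF model for all $N\ge2$.
In every sector $(l,k)$ we give a Gaussian eigenvector and prove that both
families of screening operators annihilate it. We then evaluate each of the
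$N$ terms of the transfer matrix in the ground state. This gives the local
height probability next to the boundary as a single contour integral of
elliptic gamma functions, whatever the rank.
\end{abstract}

\section{Introduction}

The vertex operator approach \cite{DFJMN} treats a solvable lattice model
directly in infinite volume. In \cite{JKKKM} it was combined with Sklyanin's
transfer matrix for open boundaries \cite{Skl}. The ground state of the
half-infinite XXZ chain was found as a Gaussian vector in a Fock space, the
boundary state, and the boundary magnetization was computed from it.
Miwa and Weston \cite{MW} constructed boundary states for the ABF model.
Assuming certain properties of the BRST complex, they also showed that these
states belong to the physical subquotient of the Fock space.
Hara \cite{Hara} applied them to correlation functions of the XYZ chain.

The higher rank ABF model is the face model of \cite{JMO}. Its sectors are
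labelled by the boundary height $k$ and the asymptotic height $l$.
Kojima gave the boundary state for $N=3$, $l=k$ in \cite{K1}. That paper
anticipates similar states for $l\ne k$ and leaves the screening operators
aside. In \cite{K2} he proved the eigenvalue equation for all $N$ and $l=k$,
and found the dual state and the norm. Less is known about expectation values
in higher rank. For the trigonometric chain, Furutsu and Kojima \cite{FK}
wrote the boundary magnetization as an $(N-1)$-fold integral. Difference
equations for boundary correlation functions were derived in \cite{KQ} for
that chain and in \cite{Quano} for the face model. The simplest ones were
solved there for the free boundary condition.

We strengthen the theorem of \cite{K1,K2} in two ways.
\begin{enumerate}
\item For all $N$ and all $(l,k)$ we give a boundary state with an explicit
eigenvalue, and we prove that the screening operators annihilate it
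(Theorem \ref{thm:state}). It is therefore a nontrivial BRST cocycle.
The eigenvalue equation is proved by adapting the reflection method of
\cite{JKKKM,MW,K2}. The new ingredient is a constant term identity, which
makes cohomological assumptions unnecessary.
\item The transfer matrix is a sum of $N$ terms, one for each height adjacent
to the boundary. By \cite{K1,K2} their ground state expectation values add up
to $1$. We determine each of them as a single contour integral
(Theorem \ref{thm:G}). The main step is to decouple the rank $N$ system of
difference equations into scalar equations of first order. To our knowledge
this had not been done for $N\ge3$ with a general diagonal boundary weight.
\end{enumerate}
Our theorems concern the free field realization. Its identification with the
lattice model is the usual hypothesis of the vertex operator approach, and we
do not prove it. Nor do we address the completeness of the eigenvectors.

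Section 2 describes the model, and Section 3 its free field realization.
Section 4 treats the boundary states, and Section 5 the height probabilities.
Elementary formulae are collected in the appendix.

\section{Boundary $U_{q,p}(\widehat{sl}(N,\mathbb C))$ ABF model}

\subsection{Bulk Boltzmann weights}

Fix $0<x<1$ and integers $N\ge2$, $r\ge N+2$. Put
\[
p=x^{2r},\quad p^*=x^{2r-2},\quad q=x^{2N},\quad
\beta=\frac{r-1}{r},\quad \delta=\frac{\beta(N-1)}{2N}.
\]
(This $q$ is not the one in the name of the algebra.) In a function of $u$ we
write $z=x^{2u}$ and $z^b=x^{2bu}$, and similarly for other additive
variables. With $(z;p)_\infty=\prod_{i\ge0}(1-p^iz)$ and
$(z;p,q)_\infty=\prod_{i,j\ge0}(1-p^iq^jz)$, let
\begin{gather*}
\theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad
[u]=x^{\frac{u^2}{r}-u}(p;p)_\infty\theta(z),\\
\zeta(u)=\frac{[u]'}{[u]},\qquad
\Gamma(z)=\frac{(pq/z;p,q)_\infty}{(z;p,q)_\infty}.
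\end{gather*}
Then $[-u]=[u+r]=-[u]$, $\Gamma(qz)=\theta(z)\Gamma(z)$ and
$\Gamma(z)\Gamma(pq/z)=1$. The function $\Gamma$ has no zeros or poles in
$pq<|z|<1$. Several arguments, or an exponent $\pm1$, denote a product. For
example, $\theta(az^{\pm1})=\theta(az)\theta(a/z)$.

Let $\eb_1,\dots,\eb_N$ be the weights of the vector representation, so that
$(\eb_\mu|\eb_\nu)=\delta_{\mu\nu}-1/N$. Put $P=\sum_\mu\mathbb Z\eb_\mu$ and
$k_{\mu\nu}=(k|\eb_\mu-\eb_\nu)$. We include the shift by the Weyl vector in
the heights, and set
\[
P_s=\{k\in P\mid k_{j,j+1}\ge1\ (1\le j<N),\ k_{1N}\le s-1\}.
\]
The heights lie in $P_r$ and the asymptotic heights in $P_{r-1}$. Up to a
common scalar factor, the nonzero face weights \cite{JMO,AJMP} are
$W\bigl(\begin{smallmatrix}k+2\eb_\mu&k+\eb_\mu\\k+\eb_\mu&k
\end{smallmatrix}\big|u\bigr)=1$ and, for $\mu\neq\nu$,
\[
W\Bigl(\begin{smallmatrix}k+\eb_\mu+\eb_\nu&k+\eb_\mu\\k+\eb_\nu&k
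\end{smallmatrix}\Big|u\Bigr)=\frac{[u][k_{\mu\nu}-1]}{[u-1][k_{\mu\nu}]},
\quad
W\Bigl(\begin{smallmatrix}k+\eb_\mu+\eb_\nu&k+\eb_\nu\\k+\eb_\nu&k
\end{smallmatrix}\Big|u\Bigr)=\frac{[u-k_{\mu\nu}][1]}{[u-1][k_{\mu\nu}]}.
\]

\subsection{Boundary Boltzmann weights}

For $y\in\mathbb C^N$ put $\bar y=\frac1N\sum_\mu y_\mu$, $a_\mu=x^{2y_\mu}$
and $\eta_\mu=y_\mu+1-\hN$. Define
\begin{gather*}
L_y(u)=\prod_{\nu=1}^N\frac{\Gamma(x^2a_\nu z)}{\Gamma(a_\nu z)},\qquad
h(z)=\frac{(x^{2r+2N-2}z^{-2},\,x^{2N+2}z^{-2};p,q^2)_\infty}
{(x^{2r}z^{-2},\,x^{4N}z^{-2};p,q^2)_\infty},\\
f_y(u)=z^{\delta+\frac12-\frac{\bar y}{r}}\frac{h(z)}{L_y(u)},\qquad
\bar f_y(u)=z^{\delta-\frac12+\frac{\bar y+1-N/2}{r}}\,h(z)\,L_y(u+\hN),
\end{gather*}
and $\kappa_y(u)=f_y(u)/f_y(-u)$. Fix the boundary height $k\in P_r$ and a
parameter $0<c<1$. The diagonal solution \cite{BFKZ} of the boundary
Yang--Baxter equation, normalized as in \cite{K2}, gives the adjacent height
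$k+\eb_\mu$ the weight
\begin{equation}\label{K}
K_\mu(u)=\kappa_{y^0}(u)\frac{[y^0_\mu+u]}{[y^0_\mu-u]},\qquad
y^0_\mu=c+k_{1\mu}.
\end{equation}

\subsection{Boundary transfer matrix}

The type-I vertex operator $\Phi_\mu(u)$ changes the height $k$ into
$k+\eb_\mu$, and its dual $\Phi^*_\mu(u)$ changes it back. They obey
$\sum_\mu\Phi^*_\mu(u)\Phi_\mu(u)=1$ and
$\Phi_\mu(u)\Phi^*_\nu(u)=\delta_{\mu\nu}$. The boundary transfer matrix is
\begin{equation}\label{T}
T_B^{(k)}(u)=\sum_{\mu=1}^N\Phi^*_\mu(u)K_\mu(u)\Phi_\mu(-u).
\end{equation}
The two inversion relations turn
$T_B^{(k)}(u)|B\rangle=\Lambda(u)|B\rangle$ into
\begin{equation}\label{eig}
K_\mu(u)\Phi_\mu(-u)|B\rangle=\Lambda(u)\Phi_\mu(u)|B\rangle
\qquad(1\le\mu\le N).
\end{equation}
As in \cite{MW,K1,K2}, we take the eigenvalue problem in this form. It is an
identity between matrix elements, which are meromorphic in $u$.

\section{Free field realization}

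We use the realization of \cite{AJMP}, with the momentum allowed to be complex.

\subsection{Boson}

Let $[b]_x=(x^b-x^{-b})/(x-x^{-1})$ and
\[
\sigma_m(b)=\frac{x^{2bm}-x^{2(r-b)m}}{1-p^m},\qquad
\rho_m=\sigma_m(\hf)=\frac{[(r-1)m]_x}{[rm]_x}.
\]
To each simple root $\alpha_j=\eb_j-\eb_{j+1}$ we attach bosons
$\alpha^j_m$ ($m\ne0$) with
\[
[\alpha^i_m,\alpha^j_n]=m\gamma^{ij}_m\delta_{m+n,0},\qquad
\gamma^{ij}_m=\rho_m\frac{[(\alpha_i|\alpha_j)m]_x}{[m]_x}
\qquad(1\le i,j\le N-1).
\]
We add two end nodes by setting $\alpha_0=-\eb_1$, $\alpha_N=\eb_N$ and
\begin{equation}\label{ends}
\alpha^0_m=-\sum_{j=1}^{N-1}\frac{[(N-j)m]_x}{[Nm]_x}\alpha^j_m,\qquad
\alpha^N_m=-\sum_{j=1}^{N-1}\frac{[jm]_x}{[Nm]_x}\alpha^j_m .
\end{equation}
The symmetric matrix $\gamma_m$ extends to these nodes. Its new nonzero
entries are
\[
\gamma_m^{01}=\gamma_m^{N-1,N}=-\rho_m,\quad
\gamma_m^{00}=\gamma_m^{NN}=\rho_m\frac{[(N-1)m]_x}{[Nm]_x},\quad
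\gamma_m^{0N}=\rho_m\frac{[m]_x}{[Nm]_x}.
\]
Moreover
\begin{equation}\label{null}
\sum_{j=0}^N\alpha_j=\sum_{j=0}^Nj\alpha_j=0,\qquad
\sum_{j=0}^Nx^{\pm jm}\alpha^j_m=0 .
\end{equation}

For $\pi\in\mathbb C\otimes P$ let $\mathcal F_\pi$ be the Fock space with
vacuum $|\pi\rangle$. The sector $(l,k)$ is
$\mathcal F_{l,k}=\mathcal F_{rl-(r-1)k}$. We parametrize the momentum by
\[
\pi=-\textstyle\sum_\mu y_\mu\eb_\mu,\qquad\text{so that}\quad
\pi_{\mu\nu}=y_\nu-y_\mu .
\]

\subsection{Vertex operator}

For $0\le j\le N$ put
$\xi^\pm_j(z)=\exp\bigl(\pm\sum_{m>0}\alpha^j_{\pm m}z^{\mp m}/m\bigr)$.
The normal ordered product
\[
:\!\prod_i\xi_{j_i}(v_i)\!:\ =\prod_iz_i^{(\alpha_{j_i}|\pi+\pi')/2r}
\prod_i\xi^-_{j_i}(z_i)\prod_i\xi^+_{j_i}(z_i),\qquad z_i=x^{2v_i},
\]
acts from $\mathcal F_\pi$ to $\mathcal F_{\pi'}$, where
$\pi'=\pi+(r-1)\sum_i\alpha_{j_i}$. The case of one factor defines $\xi_j(v)$.
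For $i\ne j$ the contraction of $\xi_i(v')\xi_j(v)$ is
$\omega(v-v')[v'-v+\hf]$ if $|i-j|=1$, is $C(v-v')$ if $\{i,j\}=\{0,N\}$, and
is $1$ otherwise. Here
\begin{equation}\label{contr}
\omega(v)=\frac{x^{\frac12-\frac1{4r}-\frac{v^2}{r}}}
{(p;p)_\infty(xz^{\pm1};p)_\infty},\qquad
C(v)=z^{-\frac{\beta}{2N}}
\frac{(x^Nz,\,x^{N+2r}z;p,q)_\infty}{(x^{N+2}z,\,x^{N+2r-2}z;p,q)_\infty}.
\end{equation}

Put $s_j=v_j-v_{j-1}+\hf$ and $b_j(Y)=\omega(v_j-v_{j-1})[Y-y_j-s_j]$.
On $\mathcal F_\pi$ define
\begin{align}
\phi_\mu(v_0)&=\oint\prod_{j=1}^{\mu-1}\dz{z_j}
:\!\xi_0(v_0)\cdots\xi_{\mu-1}(v_{\mu-1})\!:\prod_{j=1}^{\mu-1}b_j(y_\mu),
\label{phi}\\
\bar\phi_\mu(v_N)&=\oint\prod_{j=\mu}^{N-1}\dz{z_j}
:\!\xi_\mu(v_\mu)\cdots\xi_N(v_N)\!:\prod_{j=\mu+1}^{N}b_j(y_\mu+1).
\label{phibar}
\end{align}
The contours are circles with $0<\re s_j<1$. Up to constant factors these are
the operators (3.12) and (3.14) of \cite{AJMP}. They shift $y_\mu$ by $r-1$ and
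by $1-r$, respectively.

Both orders of their product are values of one operator. Put
$s=\sum_{j=1}^N s_j=v_N-v_0+\hN$. For $0<\re s<N$ let
\begin{equation}\label{M}
M(Y)=M(Y;v_0,v_N)=\oint\prod_{j=1}^{N-1}\dz{z_j}
:\!\xi_0(v_0)\cdots\xi_N(v_N)\!:\prod_{j=1}^Nb_j(Y),
\end{equation}
with the same rule for the contours. Write $Q(Y)=\prod_\nu[Y-y_\nu]$ and
$Q_\mu=\prod_{\nu\ne\mu}[y_\mu-y_\nu]$. We assume that all $Q_\mu\neq0$, which
holds on $\mathcal F_{l,k}$ for $k\in P_r$.

\begin{prop}\label{prop:M}
{\rm(i)} $M(y_\mu)$ extends holomorphically to $\re s<N$, and $M(y_\mu+1)$ to
$\re s>0$. We have
\begin{align*}
\bar\phi_\mu(v_N)\phi_\mu(v_0)&=(-1)^{N-\mu+1}C(v_0-v_N)M(y_\mu),\\
\phi_\mu(v_0)\bar\phi_\mu(v_N)&=(-1)^{\mu-1}C(v_N-v_0)M(y_\mu+1).
\end{align*}
{\rm(ii)} The following interpolation formulae hold:
\begin{align}
\frac{[-s]M(Y)}{Q(Y)}&=\sum_\mu\frac{[Y-y_\mu-s]}{[Y-y_\mu]}
\frac{M(y_\mu)}{Q_\mu},\label{L1}\\
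\frac{[N-s]M(Y)}{Q(Y-1)}&=\sum_\mu\frac{[Y-1-y_\mu+N-s]}{[Y-1-y_\mu]}
\frac{M(y_\mu+1)}{Q_\mu}.\label{L2}
\end{align}
{\rm(iii)} The sums $\sum_\mu M(y_\mu)/Q_\mu$ at $s=0$ and
$\sum_\mu M(y_\mu+1)/Q_\mu$ at $s=N$ are nonzero scalars, independent of $v_0$
and $\pi$.
\end{prop}

\begin{proof}
(i) In $\bar\phi_\mu\phi_\mu$ the left factor acts at the shifted value
$y_\mu+r-1$. So it contains $b_j(y_\mu+r)=-b_j(y_\mu)$ for $j>\mu$. The
contraction of $\xi_\mu$ with $\xi_{\mu-1}$ is $-b_\mu(y_\mu)$, which is
holomorphic for $\re s_\mu<1$. In $\phi_\mu\bar\phi_\mu$ the left factor
contains $-b_j(y_\mu+1)$ for $j<\mu$. The contraction of $\xi_{\mu-1}$ with
$\xi_\mu$ is $b_\mu(y_\mu+1)$, which is holomorphic for $\re s_\mu>0$.

(ii) It suffices to prove \eqref{L1} with $\prod_j[Y-y_j-s_j]$ in place of
$M(Y)$. The two sides then have the same residues in $Y$ and the same constant
multipliers under the periods of $[Y]$. For generic $s$ an entire function
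with these multipliers is zero. Replacing $Y,s_j$ by $Y-1,s_j-1$ gives
\eqref{L2}.

(iii) Let $s>0$ be small, and take $s_2,\dots,s_N$ as integration variables.
Move the contour of $s_N$ to the left of the simple pole $s_N=0$. The new
integral is regular at $s=0$, because $\re s_1$ now stays positive. The
residue is an integral of the same kind with one variable fewer. After $N-1$
steps the only singular term is the one with $s_2=\dots=s_N=0$ and $s_1=s$.
It is a nonzero constant times
\[
\omega(s-\hf)\,[Y-y_1-s]\prod_{j\ge2}[Y-y_j]\ :\!\xi_0\cdots\xi_N\!:\,.
\]
At $s=0$ the first factor has a simple pole, and the normal ordered product
equals $1$ by \eqref{null}. Now let $s\to0$ in \eqref{L1}. For the second sum
use the poles $s_j=1$ and \eqref{L2}.
\end{proof}

Part (iii) contains the inversion relations of \cite{AJMP}. The vertex
operators are
\[
\Phi_\mu(u)=\phi_\mu(u),\qquad
\Phi^*_\mu(u)=C_0(-1)^\mu Q_\mu^{-1}\bar\phi_\mu(u-\hN).
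\]
Here $Q_\mu$ refers to the target space, and the constant $C_0$ is fixed by
$\sum_\mu\Phi^*_\mu(u)\Phi_\mu(u)=1$.

\subsection{Screening operator}

Let $l\in P_{r-1}$, $k\in P_r$ and $1\le j<N$. Put $a=k_{j,j+1}$ and
$n=l_{j,j+1}$. Define $S_j:\mathcal F_{l,k}\to\mathcal F_{l,k-a\alpha_j}$ by
\begin{equation}\label{S}
S_j=\oint_{|z_1|=\dots=|z_a|}\prod_{i=1}^a\dz{z_i}z_i^n
\prod_{i\ne i'}\frac{(z_i/z_{i'};p)_\infty}{(p^*z_i/z_{i'};p)_\infty}
\prod_i\xi^-_j(z_i)\prod_i\xi^+_j(z_i).
\end{equation}
Normal ordering the formula of \cite[Lemma 5]{JLMP} shows that $S_j$ is a
nonzero multiple of the $a$-th power of Lukyanov's screening charge for
$\alpha_j$. The second family
$\tilde S_j:\mathcal F_{l,k}\to\mathcal F_{l-n\alpha_j,k}$
(see \cite[Remark 1]{JLMP}) is obtained from \eqref{S} by the substitution
\begin{equation}\label{dual}
p\leftrightarrow p^*,\qquad a\leftrightarrow n,\qquad
\alpha^j_m\to\tilde\alpha^j_m=-\alpha^j_m/\rho_m .
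\end{equation}

The space of states is expected to be the cohomology of the Felder-type
complex of \cite{JLMP,FJMOP}. That complex is built from the spaces
$\mathcal F_{l,k'}$, with $k'$ in the orbit of $k$ under the level $r$ affine
Weyl group. We use two facts about it \cite[\S2.4, \S4.2]{FJMOP}.
The components of the differential that leave $\mathcal F_{l,k}$ are multiples
of $S_1,\dots,S_{N-1}$. Every component is an integral of currents $\xi_j$
against a kernel invariant under a common shift of the variables.
For $N\ge4$ the signs needed for nilpotency are not fixed in \cite{FJMOP}.
Our statements do not depend on them.

\section{Boundary state}

\subsection{Bogoliubov transformation}

For $y\in\mathbb C^N$ put $A_j=y_j+1-\frac j2$ and $B_j=y_{j+1}-\frac j2$. Let
\begin{equation}\label{d}
d^j_m=\sigma_m(B_j)-\sigma_m(A_j)+
\begin{cases}\gamma^{jj}_{m/2}-2&(m\text{ even})\\0&(m\text{ odd})\end{cases}
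\qquad(1\le j<N,\ m>0).
\end{equation}
Define $d^0_m$ and $d^N_m$ by the linear combinations \eqref{ends}. Let
$\gamma_m^{-1}$ be the inverse of $(\gamma_m^{ij})_{1\le i,j<N}$. The boundary
state is the following vector in the graded completion of $\mathcal F_\pi$:
\begin{equation}\label{B}
|B_y\rangle=\exp\Bigl(\sum_{m>0}\frac1m\sum_{i,j=1}^{N-1}
(\gamma_m^{-1})_{ij}\bigl(d^i_m-\hf\alpha^i_{-m}\bigr)\alpha^j_{-m}\Bigr)
|\pi\rangle .
\end{equation}
For $y=y^0$ it is the state of \cite{K2}. It satisfies
$\alpha^j_m|B_y\rangle=(d^j_m-\alpha^j_{-m})|B_y\rangle$ for $m>0$ and
$0\le j\le N$. Hence
\begin{gather}
\prod_i\xi^+_{j_i}(z_i)|B_y\rangle
=\mathcal K_y(z)\prod_i\xi^-_{j_i}(z_i^{-1})|B_y\rangle,\label{Bog}\\
\mathcal K_y(z)=\exp\sum_{m>0}\frac1m\Bigl(\sum_id^{j_i}_mz_i^{-m}
-\frac12\sum_{i,i'}\gamma^{j_ij_{i'}}_m(z_iz_{i'})^{-m}\Bigr).\nonumber
\end{gather}
Let $g_j(z)$ be $\mathcal K_y$ for the single current $\xi_j$, and put
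$\hat g_j(v)=z^{(\alpha_j|\pi)/r+\beta(\alpha_j|\alpha_j)/2}g_j(z)$.
The symbol $\even$ stands for an even meromorphic function of the additive
variable, possibly vector valued.

\begin{prop}\label{prop:g}
For $1\le j<N$,
\begin{equation}\label{g}
g_j(z)=(1-z^{-2})\frac{(p/(t_1z),\,p/(t_2z);p)_\infty}
{(t_1/z,\,t_2/z;p)_\infty},\qquad t_1=x^{2B_j},\quad t_2=px^{-2A_j},
\end{equation}
and $\hat g_j(v)=(z-z^{-1})[v-A_j][v+B_j]\times\even$. At the end nodes,
\[
\hat g_0(v)=f_y(v)[v+B_0]\times\even,\qquad
\hat g_N(v)=\bar f_y(v)[v-A_N]\times\even .
\]
\end{prop}

\begin{proof}
Formula \eqref{g} is the exponentiated form of \eqref{d}. The next claim
follows from \eqref{A1}, because $\beta+(y_{j+1}-y_j+A_j-B_j)/r=1$.
For the end nodes use \eqref{A1}--\eqref{A4}, together with
$(\alpha_0|\pi)=y_1-\bar y$ and $(\alpha_N|\pi)=\bar y-y_N$.
\end{proof}

We shall use the convex domain
\[
\mathcal D=\{y\in\mathbb C^N\mid\tfrac{\mu-1}{2}<\re y_\mu<r-1\ \
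(1\le\mu\le N)\}.
\]
It contains $y^0$ when $k\in P_{r-1}$. For $y\in\mathcal D$ the $d^j_m$ are
bounded in $m$, and $d^0_m,d^N_m=O(x^m)$. Also $\gamma^{ij}_m=O(x^m)$ unless
$1\le i=j<N$. Together with \eqref{g}, this shows that for distinct nodes
$j_i$ the function $\mathcal K_y$ is holomorphic near the region where all
$|z_i|\ge1$.

\subsection{Eigenvectors and screening operators}

Our first main result is the following.

\begin{thm}\label{thm:state}
Let $k\in P_r$ and $l\in P_{r-1}$. Choose integers $n_\mu$ with
$k-l=\sum_\mu n_\mu\eb_\mu$, and put $y_\mu=y^0_\mu+rn_\mu$. Then
$|B_y\rangle$ belongs to the completion of $\mathcal F_{l,k}$ and has the
following properties.

{\rm(i)} It is an eigenvector of $T^{(k)}_B(u)$ in the sense of \eqref{eig},
with eigenvalue
\[
\Lambda(u)=z^{\frac2N\sum_\mu n_\mu}\,
\frac{L_{y^0}(-u)L_y(u)}{L_{y^0}(u)L_y(-u)}.
\]

{\rm(ii)} $S_j|B_y\rangle=\tilde S_j|B_y\rangle=0$ for $1\le j\le N-1$.
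\end{thm}

Since $\Gamma(pz)/\Gamma(z)=(z,q/z;q)_\infty$, the eigenvalue is a power of $z$
times a finite ratio of theta functions of nome $q$. Part (i) with all
$n_\mu=0$ is the theorem of \cite{K1,K2}.

\begin{cor}\label{cor:BRST}
Every homogeneous component of $|B_y\rangle$ is a cocycle of the Felder-type
complex, and $|B_y\rangle$ is not a coboundary.
\end{cor}

We begin with the reflection relations.

\begin{prop}\label{prop:refl}
For all $y\in\mathbb C^N$,
\[
\phi_\mu(v)|B_y\rangle=f_y(v)[y_\mu+v]\times\even,\qquad
\bar\phi_\mu(v)|B_y\rangle=\bar f_y(v)[\eta_\mu-v]\times\even .
\]
\end{prop}

\begin{proof}
Suppose first that $y\in\mathcal D$. Then all $v_j$ may be taken imaginary.
The factor of $\mathcal K_y$ that couples two adjacent nodes is
$(zz')^{\beta/2}\omega(v+v')[v+v'+\hf]$. By \eqref{Bog}, the integrand of
$\phi_\mu(v_0)|B_y\rangle$ is therefore
\[
\hat g_0(v_0)\prod_{j=1}^{\mu-1}\hat g_j(v_j)\,[v_j+v_{j-1}+\hf]\,
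[y_\mu-y_j-s_j]
\]
times a vector that is even in each $v_j$ separately.

We average under $v_j\to-v_j$ for $j=\mu-1,\dots,1$ in turn. We claim that,
when $v=v_j$ is reached, the integrand is an odd function of $v$ times
\begin{equation}\label{four}
[v+v'+\hf]\,[v-v'-\hf+A-B]\,[v-A]\,[v+B],
\end{equation}
where $v'=v_{j-1}$, $A=A_j$ and $B=y_\mu-\frac j2$. For $j=\mu-1$ this is
Proposition \ref{prop:g}. By \eqref{A5}, averaging replaces \eqref{four} by
\[
\hf[2v]\,[B-A]\,[v'+y_\mu-\tfrac{j-1}{2}]\,[B_{j-1}-v'].
\]
The last factor and the factor $[v'+B_{j-1}]$ of $\hat g_{j-1}$ form an even
function. This proves the claim for $j-1$. At the end
$f_y(v_0)[v_0+y_\mu]$ remains, times an even function of $v_0$.

For $\bar\phi_\mu$ we proceed through $j=\mu,\dots,N-1$. Now \eqref{four} occurs
with $v'=v_{j+1}$, $A=y_\mu+1-\frac j2$ and $B=B_j$. Averaging produces
$[v'+A_{j+1}][y_\mu+1-\frac{j+1}2-v']$. The first factor pairs with the factor
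$[v'-A_{j+1}]$ of $\hat g_{j+1}$, and $\bar f_y(v_N)[\eta_\mu-v_N]$ remains.

It remains to remove the restriction on $y$. For large $|z|$ we may put all
$|z_j|=|z|$. So each matrix element is holomorphic there, locally uniformly in
$y\in\mathbb C^N$. It is a finite sum of iterated integrals, and it extends
meromorphically to all $(v,y)$. Indeed, start with the innermost integral and
keep its circle fixed and large while the neighbouring variable $z'$ moves
inwards. This adds residues at the points $x^{-1}p^{-i}z'$ and $xp^i/z'$,
which are meromorphic in $(v',y)$ by induction. The asserted symmetries thus
hold identically in $(v,y)$. There are no poles for large $|z|$, so they can
be restricted to any fixed $y$.
\end{proof}

The screening operators are handled by the next lemma. Its proof uses a sum
over reflections of the kind employed by Rains \cite{Rains}.

\begin{lem}\label{lem:CT}
In this lemma $p,p^*$ are independent parameters with $0<|p|,|p^*|<1$. Let
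$a,n\ge1$ be integers and let $t_1t_2=p^n(p^*)^{1-a}$. Let $g$ be the right
side of \eqref{g}. If a Laurent polynomial $E(z_1,\dots,z_a)$ is invariant
under each inversion $z_i\to z_i^{-1}$, then for large $R$
\begin{multline*}
\oint_{|z_i|=R}E(z)\prod_{i=1}^a\frac{dz_i}{z_i}\,z_i^ng(z_i)
\prod_{i\ne j}\frac{(z_i/z_j;p)_\infty}{(p^*z_i/z_j;p)_\infty}\\
\times\prod_{i<j}\Bigl(1-\frac1{z_iz_j}\Bigr)
\frac{(p/(p^*z_iz_j);p)_\infty}{(p^*/(z_iz_j);p)_\infty}=0 .
\end{multline*}
\end{lem}

\begin{proof}
The integral is holomorphic in $(p,p^*,t_1)$ on a connected domain. Since
$n\ge1$, the open subset $|t_1|,|t_2|<1$ is nonempty, and it suffices to treat
this subset. There we may take $R=1$. The integrand is the product of $E$, of
the inversion invariant weight
\[
\prod_i\frac{(z_i^{\pm2};p)_\infty}{(t_1z_i^{\pm1},t_2z_i^{\pm1};p)_\infty}
\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};p)_\infty}
{(p^*z_i^{\pm1}z_j^{\pm1};p)_\infty},
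\]
and of
\[
U(z)=\prod_i\frac{z_i^n\theta(t_1z_i)\theta(t_2z_i)}{\theta(z_i^2)}
\prod_{i<j}\frac{\theta(p^*z_iz_j)}{\theta(z_iz_j)}.
\]
Let $\Sigma$ be the sum of $U$ over the $2^a$ inversions. We show that
$\Sigma=0$.

From $\theta(pz)=-\theta(z)/z$ and the condition on $t_1t_2$, the shift
$z_i\to pz_i$ multiplies $U$ by $pz_i^2$. The same then holds for every
inverted term, and so for $\Sigma$. The poles of $\Sigma$ are at most simple.
Up to such shifts they lie on $z_i=\pm1$, $z_i=z_j^{\pm1}$ and
$z_i=\pm p^{1/2}$. A function invariant under a reflection cannot have a simple
pole along its fixed divisor. Now $\Sigma$ is invariant under permutations and
inversions, and $\Sigma/z_i$ is invariant under $z_i\to p/z_i$. Hence $\Sigma$
is holomorphic on $(\mathbb C^\times)^a$. Its Laurent coefficients in $z_1$
satisfy $c_m=p^{1-m}c_{m-2}$. Convergence forces all of them to vanish.
\end{proof}

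\begin{proof}[Proof of Theorem \ref{thm:state}]
We have $-\sum_\mu y_\mu\eb_\mu=k-r(k-l)$, which is the momentum of
$\mathcal F_{l,k}$. The ratio $[y_\mu+u]/[y_\mu-u]$ is $r$-periodic in $y_\mu$.
So Proposition \ref{prop:refl} and \eqref{K} give \eqref{eig} with
$\Lambda=\kappa_{y^0}/\kappa_y$. This proves (i).

For (ii), write
\begin{gather*}
\gamma^{jj}_m=\frac{(1+(p/p^*)^m)(1-p^{*m})}{1-p^m},\\
d^j_m=\sum_{i=1,2}\frac{t_i^m-(p/t_i)^m}{1-p^m}+
\begin{cases}\gamma^{jj}_{m/2}-2&(m\text{ even})\\0&(m\text{ odd}).\end{cases}
\end{gather*}
By \eqref{S} and \eqref{Bog}, each matrix element of $S_j|B_y\rangle$ is an
integral as in Lemma \ref{lem:CT}. The polynomial $E$ comes from
$\prod_i\xi^-_j(z_i)\xi^-_j(z_i^{-1})|B_y\rangle$. Since
$y_{j+1}-y_j=rn-(r-1)a$, we have
\[
t_1t_2=p^*x^{2(y_{j+1}-y_j)}=p^n(p^*)^{1-a}.
\]
Thus $S_j|B_y\rangle=0$.

The bosons $\tilde\alpha^j_m$ have commutator coefficient
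$\gamma_m^{jj}/\rho_m^2$. They satisfy the same Bogoliubov relation with
$-d^j_m/\rho_m$ in place of $d^j_m$. Using $\rho_m=x^m(1-p^{*m})/(1-p^m)$, one
finds that these two coefficients are given by the formulae above, with $p$
and $p^*$ exchanged and $t_i$ replaced by $\tilde t_i=p/(xt_i)$. Moreover
\[
\tilde t_1\tilde t_2=pp^*/(t_1t_2)=(p^*)^ap^{1-n}.
\]
This is the hypothesis of Lemma \ref{lem:CT} after the substitution
\eqref{dual}. Hence $\tilde S_j|B_y\rangle=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BRST}]
Grade $\mathcal F_\pi$ by the oscillator degree plus $(\pi|\pi)/(2r(r-1))$.
This grading generates the common shift of the arguments of the currents, so
the differential preserves it. The first claim now follows from Theorem
\ref{thm:state}(ii). The points $l/(r-1)$ and $k/r$ lie in the open fundamental
alcove. Hence $k/r$ is strictly closer to $l/(r-1)$ than any other point of
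its affine Weyl orbit. The vacuum of $\mathcal F_{l,k}$ therefore has lower
degree than every vector in the other Fock spaces of the complex. So it is not
a coboundary, and it is the lowest component of $|B_y\rangle$.
\end{proof}

\section{Boundary local height probability}

\subsection{Dual boundary state}

Let $\iota$ be the anti-automorphism with
$\iota(\alpha^j_m)=-x^{-Nm}\alpha^j_{-m}$, and put
$\iota|{-\pi}\rangle=\langle\pi|$. Up to a constant factor, $\iota$ replaces
each $v_j$ in a normal ordered product by $-\hN-v_j$. This changes $s_j$ into
$1-s_j$, and the new source momentum is minus the old target momentum. These
two changes together leave the factors $b_j$ in \eqref{phi} and \eqref{phibar}
unchanged. So $\iota$ sends $\phi_\mu(v)$ and $\bar\phi_\mu(v)$ to constant
multiples of $\phi_\mu(-\hN-v)$ and $\bar\phi_\mu(-\hN-v)$. We define
\[
\langle B_y|=\iota|B_{y'}\rangle,\qquad y'_\mu=r+\hN-1-y_\mu .
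\]
The reflection formula for $\Gamma$ gives $L_{y'}(v)=L_y(\hN-v)$. Hence
$\bar f_{y'}(-v)f_y(v)$ and $f_{y'}(v)\bar f_y(-v)$ both equal $h(z)h(1/z)$.
Proposition \ref{prop:refl} now yields
\begin{equation}\label{bra}
\begin{aligned}
\langle B_y|\bar\phi_\mu(u-\hN)&=\frac{[y_\mu-u]}{f_y(u)}\times\even,\\
\langle B_y|\phi_\mu(-t-\hN)&=\frac{[\eta_\mu-t]}{\bar f_y(-t)}\times\even .
\end{aligned}
\end{equation}
The first relation at $y=y^0$ says
$\langle B_{y^0}|\Phi^*_\mu(u)K_\mu(u)=\langle B_{y^0}|\Phi_\mu^*(-u)$.
This is the equation for the dual boundary state of \cite{K2}.

Write $\langle O\rangle=\langle B_y|O|B_y\rangle/\langle B_y|B_y\rangle$. As
usual, a normal ordered product is evaluated mode by mode. We have
$\langle B_y|\alpha^j_{-m}=\langle B_y|(e^j_m-q^m\alpha^j_m)$, where
$e^j_m=-x^{Nm}d^j_m(y')$. Together with the relation for $|B_y\rangle$, this
determines the means and covariances of the bosons. Wick's theorem then gives
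\begin{multline}\label{Wick}
\Bigl\langle\prod_{j=0}^N\xi^-_j(z_j)\prod_{j=0}^N\xi^+_j(z_j)\Bigr\rangle\\
=\exp\sum_{m>0}\frac1{m(1-q^m)}\Bigl\{\sum_j\bigl((d^j_m-e^j_m)z_j^{-m}
+(q^md^j_m-e^j_m)z_j^m\bigr)\\
-\frac12\sum_{i,j}\gamma^{ij}_m\bigl((z_iz_j)^{-m}+q^m(z_iz_j)^m
+2q^m(z_i/z_j)^m\bigr)\Bigr\}.
\end{multline}
Let $\mathcal U=\{y\mid|\re y_\mu-\frac r2|<\frac14\text{ for all }\mu\}$.
If $y\in\mathcal U$, then both $y$ and $y'$ lie in $\mathcal D$.

\begin{lem}\label{lem:W}
{\rm(i)} The series in \eqref{Wick} converges near the torus $|z_j|=x^{-j}$,
locally uniformly for $y\in\mathcal D$.

{\rm(ii)} For $y\in\mathcal U$, the function \eqref{Wick} is holomorphic near
the set where all $1\le|z_j|\le x^{-N}$. This remains true if the ket is
replaced by $|B_{y+\varepsilon}\rangle$, where
$y+\varepsilon=(y_\mu+\varepsilon)_\mu$ and $\varepsilon$ is small.
\end{lem}

\begin{proof}
(i) Let $1\le j<N$. By \eqref{d},
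\[
e^j_m=O\bigl(x^{Nm}+x^{jm}|a_j|^m+x^{(j+2)m}|a_{j+1}|^m\bigr)
=O(x^{(j+\epsilon)m})
\]
for some $\epsilon>0$. By \eqref{ends} the last bound also holds for $j=0,N$.
With the bounds stated after the definition of $\mathcal D$, every term in the
braces decays exponentially on the torus.

(ii) Divide \eqref{Wick} by $\mathcal K_y(z)\mathcal K_{y'}(x^{-N}/z)$, which is
holomorphic near the given set. The $m$-th term of the remaining exponent is
$O(x^{Nm})$ there. The same applies with $\mathcal K_{y+\varepsilon}$ in place
of $\mathcal K_y$.
\end{proof}

The quotient of \eqref{Wick} by $\mathcal K_y(z)$ is invariant under each
$z_j\to1/z_j$. The quotient by $\mathcal K_{y'}(x^{-N}/z)$ is invariant under
each $z_j\to1/(qz_j)$. So for $y\in\mathcal U$ the proofs of Propositions
\ref{prop:M} and \ref{prop:refl}, and of \eqref{bra}, apply inside expectation
values, as long as the variables stay near the set in (ii).

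\subsection{One-point function}

For $y\in\mathcal D$ and $|z|=1$ define
\[
G_\mu(u)=\langle\Phi^*_\mu(u)\Phi_\mu(u)\rangle .
\]
By Proposition \ref{prop:M}(i) this is an $(N-1)$-fold integral. Its contours
can be taken near the torus of Lemma \ref{lem:W}(i), with $\re s_j$ small and
positive for $j\ne\mu$. Thus $Q_\mu G_\mu(u)$ is holomorphic in
$y\in\mathcal D$. By \eqref{eig}, $G_\mu(u)$ at $y=y^0$ is the ground state
expectation value of the $\mu$-th term of \eqref{T}.

Put
\begin{align*}
C_\mu&=\frac{\theta(x^2)}{(p;p)_\infty^2}\prod_{\nu\ne\mu}
\frac{\theta(x^2a_\nu/a_\mu)}{\theta(a_\nu/a_\mu)},\\
\Delta_\mu(w)&=\frac{w^{-1}\theta(w^2)}{\theta(x^{-N}a_\mu w^{\pm1})}
\prod_{\nu=1}^N\frac{\Gamma(x^Na_\nu w^{\pm1})}
{\Gamma(x^{N+2}a_\nu w^{\pm1})}.
\end{align*}
For $y\in\mathcal D$, the only possible poles of $\Delta_\mu$ in
$x^N\le|w|\le x^{-N}$ are $w_\mu=x^{-N}a_\mu$ and $1/w_\mu$. Let
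$\mathcal C_\mu$ be the circle $|w|=x^N$, deformed within $|w|<x^{-N}$ if
necessary so that it encloses $w_\mu$ but not $1/w_\mu$. If $w_\mu^2=1$, the
integrals below are defined by continuity (see Step 5).

Our second main result is the following.

\begin{thm}\label{thm:G}
Let $N\ge2$, let $y\in\mathcal D$ with all $Q_\nu\ne0$, and let $|z|=1$. Then
\begin{multline}\label{G}
G_\mu(u)=C_\mu\,\frac{\theta(a_\mu z^{\pm1})}{z^{-1}\theta(z^2)}
\prod_{\nu=1}^N\frac{\Gamma(x^2a_\nu z^{\pm1})}{\Gamma(a_\nu z^{\pm1})}\\
\times\oint_{\mathcal C_\mu}\dz{w}\,\Delta_\mu(w)\sum_{m\ge1}
\frac{m\,x^{N(m-1)}(z^{-m}-z^m)}{1-x^{2Nm}}\,w^m .
\end{multline}
\end{thm}

In the vertex operator approach, $G_\mu(0)$ at $y=y^0$ is the probability that
the height next to the boundary equals $k+\eb_\mu$. Letting $z\to1$ in
\eqref{G} gives its value.

\begin{cor}\label{cor:P}
For $l=k\in P_{r-1}$, $0<c<1$ and $a_\nu=x^{2(c+k_{1\nu})}$,
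\[
G_\mu(0)=\frac{C_\mu\theta(a_\mu)^2}{(p;p)_\infty^2}
\prod_{\nu=1}^N\frac{\Gamma(x^2a_\nu)^2}{\Gamma(a_\nu)^2}
\oint_{\mathcal C_\mu}\dz{w}\,\Delta_\mu(w)
\sum_{m\ge1}\frac{m^2x^{N(m-1)}w^m}{1-x^{2Nm}} .
\]
In particular $G_\mu(0)=0$ if $k+\eb_\mu\notin P_r$, since then
$a_\mu=x^2a_{\mu-1}$ and $C_\mu=0$.
\end{cor}

\noindent{\it Example.} Let all $k_{j,j+1}=1$. Only the height $k+\eb_1$ is
then allowed, so the formula must give $G_1(0)=1$. With $a=a_1$ we have
$L_y(u)=\theta(az)$, $C_1=\theta(q)/(p;p)_\infty^2$ and
$\Delta_1(pw)=\Delta_1(w)$. Summing the residues at $w_1$, $qw_1$, $p/w_1$ and
$p/(qw_1)$, we get
\[
\oint_{\mathcal C_1}\dz{w}\,w^m\Delta_1(w)=
\frac{x^{-N(m-1)}(1-q^m)}{a(p;p)_\infty^2\theta(a^2)\theta(q)}\,
\frac{a^m-(p/a)^m}{1-p^m}.
\]
Hence
\[
G_1(0)=\frac{\theta(a)^4}{a(p;p)_\infty^6\theta(a^2)}
\sum_{m\ge1}m^2\,\frac{a^m-(p/a)^m}{1-p^m}.
\]
This equals $1$ by Weierstrass' formula $\wp'(u)=-\sigma(2u)/\sigma(u)^4$.

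\subsection{Proof of Theorem \ref{thm:G}}

In Steps 1--4 the point $y$ is generic in $\mathcal U$. We write $L=L_y$ and
$t=u-\hN$. Put
\[
\mathcal M(Y,u)=\langle M(Y;-u,u-\hN)\rangle ,
\]
so that $s=2u$. By Lemma \ref{lem:W}(ii), $\mathcal M$ is holomorphic for
$0<\re u<\hN$. Further, $\mathcal M(y_\mu,u)$ is holomorphic near $\re u=0$:
take $\re v_j=0$ for $0<j<\mu$ and $\re v_j=-\hN$ for $\mu\le j<N$.
Exchanging these two values shows that $\mathcal M(y_\mu+1,u)$ is holomorphic
near $\re u=\hN$. We shall compare the reflection symmetries on these two
lines.

\medskip\noindent{\it Step 1. The line $\re u=0$.}
By Proposition \ref{prop:refl} and \eqref{bra}, $G_\mu$ is even. Its integrand
depends on $u$ only through \eqref{Wick}, so $G_\mu$ is a single-valued
function of $z$. Also $\sum_\mu G_\mu=1$. Reflecting $\phi_\mu(-u)$ on the ket
and using Proposition \ref{prop:M}(i), we obtain
\begin{equation}\label{MG}
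\frac{\mathcal M(y_\mu,u)}{Q_\mu}=\psi(u)\frac{[y_\mu-u]}{[y_\mu+u]}G_\mu(u),
\qquad \frac1{\psi(u)}=\mathrm{const}\cdot\kappa_y(u)\,C(\hN-2u),
\end{equation}
where the constant is nonzero and independent of $\mu$.

The explicit products show that $1/\psi$ is holomorphic near the strip
$0\le\re u\le\hN$. It vanishes at $z^2=q$, by \eqref{contr}. By \eqref{L2}, the
only singularities of $\mathcal M(y_\mu,u)$ on this strip are at most simple
poles at $z^2=q$. Finally $[y_\mu\pm u]\neq0$ on the strip. So \eqref{MG} and
evenness continue $G_\mu$ holomorphically to a neighbourhood of
$|\re u|\le\hN$.

Insert \eqref{MG} in \eqref{L1} and put $Y=u$. The coefficient of each $G_\mu$
becomes $\psi(u)$. Thus $\psi(u)=-[2u]\mathcal M(u,u)/Q(u)$, and
\begin{equation}\label{ratio}
\frac{\mathcal M(y_\mu,u)}{\mathcal M(u,u)}
=-\frac{Q_\mu[2u][y_\mu-u]}{Q(u)[y_\mu+u]}\,G_\mu(u).
\end{equation}

\medskip\noindent{\it Step 2. The line $\re u=\hN$.}
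The vectors $|B_{y+\varepsilon}\rangle$ and $|B_y\rangle$ have the same
momentum. For $t$ near the imaginary axis let
\[
H^\varepsilon_\nu(t)=\mathrm{const}\cdot\frac{(-1)^\nu}{Q_\nu}\,
\frac{\langle B_y|\phi_\nu(-t-\hN)\bar\phi_\nu(-t)|B_{y+\varepsilon}\rangle}
{\langle B_y|B_{y+\varepsilon}\rangle}.
\]
Here $s=N$. By Proposition \ref{prop:M}(i),(iii) we can fix the constant so
that $\sum_\nu H^\varepsilon_\nu(t)=1$. Proposition \ref{prop:refl} and
\eqref{bra} give $H^\varepsilon_\nu=R^\varepsilon_\nu E^\varepsilon_\nu$, where
$E^\varepsilon_\nu$ is even in $t$ and
\[
R^\varepsilon_\nu(t)=x^{-2t\varepsilon/r}\,
\frac{L(\hN-t+\varepsilon)}{L(\hN-t)}\,
\frac{[\eta_\nu+\varepsilon+t]}{[\eta_\nu+t]}.
\]
In particular $H_\nu=H^0_\nu$ is even. We also have
$\sum_\nu\bigl(R^\varepsilon_\nu(t)-R^\varepsilon_\nu(-t)\bigr)
E^\varepsilon_\nu(t)=0$. As in the Hellmann--Feynman argument, we
differentiate this at $\varepsilon=0$. The result is
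\begin{equation}\label{HF}
\sum_\nu H_\nu(t)\bigl(\zeta(\eta_\nu+t)-\zeta(\eta_\nu-t)\bigr)
=\frac{d}{dt}\log\bar\lambda(t),
\end{equation}
where
\begin{equation}\label{lambda}
\begin{gathered}
\lambda(u)=x^{2u^2/r}L(u)L(-u),\\
\bar\lambda(t)=\lambda(u)\frac{Q(u-1)}{Q(u)}
=x^{\frac{2t^2+2N\bar y+N-N^2/2}{r}-N}L(\hN+t)L(\hN-t).
\end{gathered}
\end{equation}
The last equality follows from $\Gamma(qz)=\theta(z)\Gamma(z)$. Note that
$\lambda$ is even in $u$ and $\bar\lambda$ is even in $t$.

\medskip\noindent{\it Step 3. A scalar difference equation.}
Reflecting $\bar\phi_\nu(t)$ on the ket gives
\[
\frac{\mathcal M(y_\nu+1,u)}{Q_\nu}
=\bar\psi(t)\frac{[\eta_\nu-t]}{[\eta_\nu+t]}H_\nu(t),
\]
with $\bar\psi$ independent of $\nu$. Put $Z=Y-\hN$. Then \eqref{L2} reads
\[
\frac{[-2t]\mathcal M(Y,u)}{Q(Y-1)}=\bar\psi(t)\sum_\nu H_\nu(t)
\frac{[Z-\eta_\nu-2t][\eta_\nu-t]}{[Z-\eta_\nu][\eta_\nu+t]}.
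\]
At $Y=u$, that is $Z=t$, the sum equals $1$. We divide by this special case
and apply \eqref{A6}. This gives
\begin{align*}
\mathcal H(t)&:=\frac{[0]'[Z+t]}{[Z-t][2t]}\,
\frac{\mathcal M(Y,u)\,Q(u-1)}{\mathcal M(u,u)\,Q(Y-1)}\\
&\phantom{:}=\zeta(Z-t)+\zeta(2t)
-\sum_\nu H_\nu(t)\bigl(\zeta(Z-\eta_\nu)+\zeta(\eta_\nu+t)\bigr).
\end{align*}
The $H_\nu$ are even. So they enter $\mathcal H(t)-\mathcal H(-t)$ only through
the combination \eqref{HF}, which is known. Hence
\begin{equation}\label{HJ}
\mathcal H(t)-\mathcal H(-t)=\frac{J'(t)}{J(t)},\qquad
J(t)=\frac{[2t]}{\bar\lambda(t)[Z+t][Z-t]}.
\end{equation}

From now on $Y=y_\mu$, so that $Z-t=y_\mu-u$. Put
\begin{equation}\label{F}
F(u)=\frac{[2u]\,G_\mu(u)}{\lambda(u)[y_\mu+u][y_\mu-u]},\qquad
V=\frac{Q(y_\mu-1)}{[0]'Q_\mu}.
\end{equation}
By \eqref{ratio} and \eqref{lambda}, $\mathcal H(t)=-F(\hN+t)/(VJ(t))$. Both
$F$ and $J$ are odd. Thus \eqref{HJ} becomes
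\begin{equation}\label{diff}
F(t+\hN)-F(t-\hN)=-VJ'(t).
\end{equation}

\medskip\noindent{\it Step 4. Solution.}
On $|\re u|\le\hN$ the denominator of $F$ has no zeros or poles. By Step 1 and
\eqref{A7}, $F$ is therefore a holomorphic function of $z$ near
$x^N\le|z|\le x^{-N}$. Being odd, it has an expansion
$F=\sum_{m\ge1}F_m(z^{-m}-z^m)$.

Put $w=x^{2t}$. By \eqref{A8}, $J(t)=c_J\Delta_\mu(w)$ with a constant $c_J$.
Since $\re y_\mu>\hN$, the contour $\mathcal C_\mu$ can be taken to be the unit
circle. On it
\[
\Delta_\mu(w)=\sum_{m\ge1}I_m(w^{-m}-w^m),\qquad
I_m=\oint_{\mathcal C_\mu}\dz{w}\,w^m\Delta_\mu(w).
\]
Comparing Laurent coefficients in \eqref{diff}, we find
\[
F_m=2Vc_J\log x\cdot\frac{mI_m}{x^{-Nm}-x^{Nm}}.
\]
Substitute this in \eqref{F}. By \eqref{A7}--\eqref{A9} the constants multiply
to $x^{-N}C_\mu$. This proves \eqref{G} for generic $y\in\mathcal U$.

\medskip\noindent{\it Step 5. Continuation to $\mathcal D$.}
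For $y\in\mathcal D$, the number $I_m$ is the integral over $|w|=x^N$, plus
the residue
\[
\frac{w_\mu^{m-1}}{(p;p)_\infty^2}\prod_{\nu=1}^N
\frac{\Gamma(a_\mu a_\nu)\,\Gamma(qa_\nu/a_\mu)}
{\Gamma(x^2a_\mu a_\nu)\,\Gamma(x^2qa_\nu/a_\mu)}
\]
when $|w_\mu|>x^N$. Near $|w_\mu|=x^N$ one uses a slightly larger circle
instead. The residue is regular at $w_\mu^2=1$, so $I_m$ is holomorphic on
$\mathcal D$. Since $|x^Nw_\mu|=|a_\mu|<1$, the numbers $x^{Nm}I_m$ decay
exponentially, locally uniformly in $y$. Hence both sides of \eqref{G},
multiplied by $Q_\mu$, are holomorphic on the connected domain $\mathcal D$.
They agree on an open subset, so they agree everywhere. \qed

\appendix
\section{Some formulae}

Let $z=x^{2v}$ and
$\tau_m(b)=\dfrac{x^{2bm}+(pq)^mx^{-2bm}}{(1-p^m)(1-q^m)}$. Expanding the
logarithms of the products gives
\begin{gather}
\exp\sum_{m>0}\frac{\sigma_m(b)}{m}z^{-m}
=\frac{\theta(x^{2b}z)}{(x^{2b}z^{\pm1};p)_\infty}
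=z^{\frac12-\frac br}[v+b]\times\even,\label{A1}\\
\exp\sum_{m>0}\frac{\tau_m(b)}{m}(z^{-m}-z^m)
=\frac{\Gamma(x^{2b}/z)}{\Gamma(x^{2b}z)}.\label{A2}
\end{gather}
The reciprocal of \eqref{A1} is $z^{\frac br-\frac12}[v-b]\times\even$.

When \eqref{d} is inserted in \eqref{ends}, only the terms $j=\nu-1$ and
$j=\nu$ involve $y_\nu$. Collecting them, we get
\begin{equation}\label{A3}
\begin{aligned}
d^0_m&=\sigma_m(B_0)-\sum_\nu\bigl(\tau_m(y_\nu)-\tau_m(y_\nu+1)\bigr)
+d^{\rm ev}_m,\\
d^N_m&=-\sigma_m(A_N)+\sum_\nu\bigl(\tau_m(y_\nu+\hN)
-\tau_m(y_\nu+\hN+1)\bigr)+d^{\rm ev}_m .
\end{aligned}
\end{equation}
Here $d^{\rm ev}_m=0$ for odd $m$, and
\begin{equation}\label{A4}
\begin{gathered}
d^{\rm ev}_{2n}=(1-\sigma_n(1))\frac{[Nn]_x[(N-1)n]_x}{[n]_x[2Nn]_x},\\
\exp\sum_{n>0}\frac{d^{\rm ev}_{2n}-\gamma^{00}_n}{2n}z^{-2n}=h(z).
\end{gathered}
\end{equation}

We use two classical theta identities. If $\Theta(v)$ denotes the product
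\eqref{four}, then
\begin{equation}\label{A5}
\Theta(v)-\Theta(-v)=[2v]\,[B-A]\,[B+\hf+v']\,[A-\hf-v'].
\end{equation}
Indeed, the left side is odd and has the multipliers of $[2v]$, so it is a
constant multiple of $[2v]$. The constant is read off at $v=B$. Next,
\begin{equation}\label{A6}
\frac{[0]'[Z-\eta-2t][\eta-t][Z+t]}{[Z-\eta][\eta+t][Z-t][2t]}
=\zeta(Z-t)+\zeta(2t)-\zeta(Z-\eta)-\zeta(\eta+t).
\end{equation}
Both sides are elliptic in $Z$, have residues $1$ at $Z=t$ and $-1$ at
$Z=\eta$, and vanish at $Z=-t$.

Finally, the definition of $[u]$, the value $[0]'=-2(p;p)_\infty^3\log x$ and
\eqref{lambda} give, with $z=x^{2u}$,
\begin{gather}
\frac{\lambda(u)[y_\mu+u][y_\mu-u]}{[2u]}
=(p;p)_\infty\,x^{\frac{2y_\mu^2}{r}-2y_\mu}\,
\frac{\theta(a_\mu z^{\pm1})L(u)L(-u)}{z^{-1}\theta(z^2)},\label{A7}\\
J(t)=c_J\Delta_\mu(x^{2t}),\qquad
c_J=\frac{x^{\frac{2N(y_\mu-\bar y)-N-2y_\mu^2}{r}+2y_\mu}}{(p;p)_\infty},
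\label{A8}\\
2V\log x=x^{\frac{2N(\bar y-y_\mu)+N}{r}-N}\,C_\mu .\label{A9}
\end{gather}

\end{document}
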